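\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\df}[1]{{\bf #1}}
\newcommand{\wh}{\widehat}

\title[Circular Free Spectrahedra via Cauchy--Schwarz]{Circular Free Spectrahedra via\\ the Cauchy--Schwarz Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof, using only linear algebra, of the classification of circular and free circular free spectrahedra due to Evert, Helton, Klep and McCullough. Earlier arguments take the linear Gleichstellensatz as an input. Here it is derived from the case of equality in a Cauchy--Schwarz inequality. The circular case then comes down to the eigenspaces of one unitary matrix, and the free circular case to one product of $2\times2$ block matrices. No separation theorem is used.

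A short proof of the companion theorem on polynomials invariant under coordinate unitary conjugation is included.
\end{abstract}

\maketitle

\section{Introduction}

The notation $T\succeq0$ (resp.\ $T\succ0$) means that the matrix $T$ is positive semidefinite (resp.\ positive definite). For tuples $A\in M_d(\C)^g$ and $X\in M_n(\C)^g$, put
\[
 \Lambda_A(X)=\sum_{j=1}^g A_j\otimes X_j,\qquad
 L_A(X)=I-\Lambda_A(X)-\Lambda_A(X)^*.
\]
The \df{free spectrahedron} $\cD_A$ of the \df{monic linear pencil} $L_A$ consists of all tuples $X$, of all sizes $n$, with $L_A(X)\succeq0$. Such sets link semidefinite programming with operator systems and matrix convexity \cite{DDSS,HKM,Kri,Vol}. Those with rotational symmetry are free counterparts of the circular domains of several complex variables, and they arise in the study of free bianalytic maps \cite{HKMV,MT}. They were classified by Evert, Helton, Klep and McCullough \cite{EHKM}. The purpose of this note is to prove that classification from scratch, by a simpler route.

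\subsection{Main Results}

A subspace \df{reduces} $A$ if it is invariant under every $A_j$ and $A_j^*$. The restriction of $A$ to a nonzero reducing subspace is a \df{summand} of $A$, and $A$ is \df{irreducible} if it has no summand but itself. Every tuple is an orthogonal direct sum of irreducible ones, and $\cD_{C\oplus D}=\cD_C\cap\cD_D$. As in \cite{EHKM}, the pencil $L_A$ is \df{minimal} if $\cD_C\neq\cD_A$ for every proper summand $C$ of $A$.

\subsubsection{Spectrahedra with rotational symmetry}

Call $\cD_A$ \df{circular} if it is closed under multiplication by unimodular scalars. Call it \df{free circular} if it is closed under $X\mapsto(UX_1,\dots,UX_g)$ for all unitary matrices $U$ of the size of $X$.

\begin{theorem}[{\cite[Theorem 1.1]{EHKM}}]\label{thm:main}
Let $A\in M_d(\C)^g$ be such that $L_A$ is minimal.
\begin{enumerate}[label={\rm(\arabic*)}]
\item\label{it:circ}
For irreducible $A$, the set $\cD_A$ is circular exactly when, relative to some orthogonal decomposition $\C^d=H_0\oplus\dots\oplus H_k$,
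\begin{equation}\label{eq:super}
 A_j=\begin{pmatrix}
 0&A_j(1)&&\\
 &0&\ddots&\\
 &&\ddots&A_j(k)\\
 &&&0
 \end{pmatrix},\qquad 1\le j\le g,
\end{equation}
where the blocks not shown vanish and, for each $p$, some $A_j(p)$ is nonzero. For general $A$, the set $\cD_A$ is circular exactly when $A$ is an orthogonal direct sum of tuples of this form.

\item\label{it:free}
The set $\cD_A$ is free circular exactly when $A$ is unitarily equivalent to
\begin{equation}\label{eq:ball}
 \begin{pmatrix}0&F\\0&0\end{pmatrix}
\end{equation}
for a tuple $F$ of $s\times t$ matrices with $s+t=d$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{sec:circ} for part \ref{it:circ} and Section \ref{sec:free} for part \ref{it:free}. There we assume $A\ne0$, which forces $s,t\geq1$. If $A=0$, then $d=1$ and both parts are trivial, with $k=0$ and $F$ empty.
\end{proof}

Both parts are proved in \cite{EHKM} with the help of the linear Gleichstellensatz, the statement that a free spectrahedron determines its minimal pencil. Its known proofs rely on Arveson's noncommutative boundary theory or on the algebraic geometry of free loci \cite{HKM,DDSS,Zal,Kri,Vol}. McCullough and Tuovila \cite[Section 3]{MT} simplified the combinatorics in part \ref{it:circ}, again starting from the Gleichstellensatz. For part \ref{it:free}, the argument of \cite{EHKM} needs in addition a Hahn--Banach theorem for free circular sets, and a compactness and dimension argument that reduces infinitely many separating pencils to finitely many.

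In the proof below, the theory behind the Gleichstellensatz is replaced by one sum of squares identity and a change of origin. The separation and finiteness arguments are not needed at all, because a free circular $\cD_A$ is simply the set $\{X:\|\Lambda_A(X)\|\le1\}$.

\subsubsection{Polynomials with rotational symmetry}

A \df{free matrix polynomial} is a finite sum $p=\sum_wB_ww$, where $B_w\in M_d(\C)$ and $w$ runs over words in $x_1,x_1^*,\dots,x_g,x_g^*$. Its value at $X$ is $\sum_wB_w\otimes w(X)$, and it is \df{monic} if $p(0)=I$. It is \df{invariant under coordinate unitary conjugation} if to every $n$ and all unitaries $U_1,\dots,U_g\in M_n(\C)$ there corresponds a unitary $W$ with
\[
 p(U_1^*X_1U_1,\dots,U_g^*X_gU_g)=W^*p(X)W\qquad\text{for all }X\in M_n(\C)^g.
\]

\begin{theorem}[{\cite[Theorem 1.2]{EHKM}}]\label{thm:poly}
A monic free matrix polynomial has this invariance exactly when it is unitarily equivalent to $p_1\oplus\dots\oplus p_g$, where $p_j$ involves only $x_j$ and $x_j^*$ and may have size zero.
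\end{theorem}

\begin{proof}
See Section \ref{sec:poly}.
\end{proof}

\subsection{Reader's Guide}

Section \ref{sec:summand} shows that an irreducible summand of a minimal pencil occurs in every pencil with the same free spectrahedron. Sections \ref{sec:circ} and \ref{sec:free} apply this fact to the tuples $e^{it}A$ and $\left(\begin{smallmatrix}0&A\\0&0\end{smallmatrix}\right)$, respectively. Section \ref{sec:poly} treats polynomials and is independent of the rest.

\section{A Free Spectrahedron Determines its Irreducible Summands}\label{sec:summand}

An \df{intertwiner} from a tuple $C$ to a tuple $B$ is a matrix $W$ such that
\[
 WC_j=B_jW\quad\text{and}\quad WC_j^*=B_j^*W\qquad\text{for all }j.
\]
The eigenspaces of $W^*W$ then reduce $C$. So if $C$ is irreducible, a nonzero intertwiner is a multiple of an isometry (Schur's lemma). The goal of this section is the following form of the Gleichstellensatz.

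\begin{prop}\label{prop:summand}
Suppose $A\neq0$, the pencil $L_A$ is minimal, and $\cD_A=\cD_B$. If $C$ is an irreducible summand of $A$, then there is an isometric intertwiner from $C$ to $B$.
\end{prop}

The idea is to evaluate the pencils at their own conjugated coefficients. This shows that the largest summand of $A$ occurs in $B$. Any summand of a minimal pencil can then be made the largest by moving the origin toward its part of the boundary.

\subsection{A Cauchy--Schwarz Inequality}

Matrices carry the inner product $\langle S,T\rangle=\tr(T^*S)$, with norm $\|\cdot\|_2$. For $A\in M_d(\C)^g$ and $B\in M_e(\C)^g$, define an operator on $d\times e$ matrices by
\[
 \Phi_{A,B}(T)=\sum_j\big(A_jTB_j^*+A_j^*TB_j\big).
\]
Identifying $uv^{\mathsf T}$ with $u\otimes v$ turns $\Phi_{A,B}$ into the self-adjoint matrix $I-L_A(\overline B)$, where the bar denotes entrywise conjugation. Let $\rho(A,B)$ be its largest eigenvalue. Since $\Phi_{A,B}(T)^*=\Phi_{B,A}(T^*)$ and $L_{C\oplus D}=L_C\oplus L_D$,
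\begin{equation}\label{eq:rules}
 \rho(A,B)=\rho(B,A),\qquad \rho(C\oplus D,B)=\max\{\rho(C,B),\rho(D,B)\}.
\end{equation}
Testing on $T=I$ gives the first, and the triangle inequality the second, of the bounds
\begin{equation}\label{eq:size}
 \frac2d\sum_j\|A_j\|_2^2\ \le\ \rho(A,A)\ \le\ 2\sum_j\|A_j\|_2^2 .
\end{equation}
Finally, for $t>0$ the inequality $\rho(A,Z)\le t$ says that $\overline Z/t\in\cD_A$. Consequently,
\begin{equation}\label{eq:same}
 \cD_A=\cD_B\ \text{ and }\ \rho(A,Z)>0\quad\Longrightarrow\quad\rho(B,Z)=\rho(A,Z).
\end{equation}

\begin{lemma}\label{lem:CS}
For all $g$-tuples $A$ and $B$,
\[
 2\rho(A,B)\le\rho(A,A)+\rho(B,B).
\]
If equality holds, then there is a nonzero intertwiner from $A$ to $B$.
\end{lemma}

\begin{proof}
Let $T$ be a unit eigenvector of $\Phi_{A,B}$ for the eigenvalue $\rho(A,B)$. Take a singular value decomposition $T=USV^*$, with $U,V$ isometries and $S\succ0$, and set
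\[
 P=USU^*,\qquad Q=VSV^*,\qquad a_j=U^*A_jU,\qquad b_j=V^*B_jV.
\]
Then $\|P\|_2=\|Q\|_2=1$, and
\[
 \langle\Phi_{A,B}(T),T\rangle
 =2\operatorname{Re}\sum_j\tr(Sa_jSb_j^*)
 =2\operatorname{Re}\sum_j\big\langle S^{\frac12}a_jS^{\frac12},\,S^{\frac12}b_jS^{\frac12}\big\rangle .
\]
The same formula computes $\langle\Phi_{A,A}(P),P\rangle$, with $a_j$ in both places, and $\langle\Phi_{B,B}(Q),Q\rangle$, with $b_j$ in both places. Hence
\begin{align*}
 \rho(A,A)+\rho(B,B)
 &\ge\langle\Phi_{A,A}(P),P\rangle+\langle\Phi_{B,B}(Q),Q\rangle\\
 &=2\rho(A,B)+2\sum_j\big\|S^{\frac12}(a_j-b_j)S^{\frac12}\big\|_2^2 ,
\end{align*}
which proves the inequality.

Suppose equality holds. Then $a_j=b_j$ for all $j$. Also $P$ maximizes the quadratic form of $\Phi_{A,A}$ on the unit sphere, so $\Phi_{A,A}(P)=\rho(A,A)P$. For $v\in\ker P$ this gives
\[
 0=v^*\Phi_{A,A}(P)v=\sum_j\big(\|P^{\frac12}A_j^*v\|^2+\|P^{\frac12}A_jv\|^2\big).
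\]
Thus $\ker P$ reduces $A$, and so does its orthogonal complement, the range of $U$. In the same way the range of $V$ reduces $B$. Therefore
\[
 VU^*A_j=Va_jU^*=Vb_jU^*=B_jVU^*,
\]
and likewise with $A_j^*,B_j^*$ in place of $A_j,B_j$. So $VU^*$ is a nonzero intertwiner.
\end{proof}

The inequality in Lemma \ref{lem:CS} is a self-adjoint version of Haagerup's Cauchy--Schwarz inequality; see \cite[Section 2]{Pis}. Extracting an intertwiner from equality in such an estimate is familiar from the theory of matrix product states \cite[Theorem 1]{HV}, and the argument with $\ker P$ is standard in the Perron--Frobenius theory of positive maps \cite{EH}.

\begin{lemma}\label{lem:largest}
If $\cD_{C\oplus D}=\cD_B$ and $\rho(C,C)>\rho(D,D)$, then there is a nonzero intertwiner from $C$ to $B$.
\end{lemma}

\begin{proof}
Put $A=C\oplus D$ and $r=\rho(C,C)$. By \eqref{eq:size}, $r>\rho(D,D)\ge0$. Lemma \ref{lem:CS} gives $\rho(C,D)\le r$, so $\rho(A,C)=\rho(A,A)=r$ by \eqref{eq:rules}. Now \eqref{eq:same} and the symmetry of $\rho$ yield
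\[
 r=\rho(A,C)=\rho(B,C),\qquad r=\rho(A,A)=\rho(B,A)=\rho(A,B)=\rho(B,B).
\]
So equality holds in Lemma \ref{lem:CS} for the pair $C,B$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:summand}}

Write $A=C\oplus D$. By minimality, $\cD_D\not\subseteq\cD_C$. (If $C$ is all of $A$, first adjoin to $A$ the $1\times1$ zero tuple $D$. This does not change $\cD_A$, and $\cD_D\not\subseteq\cD_C$ because $\rho(C,C)>0$.) Shrink a point of $\cD_D\setminus\cD_C$ toward $0$ until it enters $\cD_C$. The result is a tuple $X^0\in M_n(\C)^g$ such that
\[
 L_C(X^0)\succeq0\ \text{ is singular},\qquad L_D(X^0)\succ0.
\]
In particular, $X^0\in\cD_A=\cD_B$.

We move the origin to $X=tX^0$, where $0<t<1$. For each $Z\in\{A,B,C,D\}$ we have $L_Z(X)\succeq(1-t)I$. Put $R_Z=L_Z(X)^{-\frac12}$ and define a $(g+1)$-tuple $\wh Z$ by
\[
 \wh Z_0=R_Z\,\Lambda_Z(X)\,R_Z,\qquad
 \wh Z_j=R_Z\,(Z_j\otimes I_n)\,R_Z\quad(1\le j\le g).
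\]
Then $\wh A=\wh C\oplus\wh D$, and the identity $R_ZL_Z(X)R_Z=I$ reads
\begin{equation}\label{eq:R}
 R_Z^2=I+\wh Z_0+\wh Z_0^{\,*}.
\end{equation}
For any tuple $Y=(Y_0,\dots,Y_g)$,
\[
 L_{\wh Z}(Y)=(R_Z\otimes I)\,L_Z(Y')\,(R_Z\otimes I),
 \qquad\text{where}\quad Y'_j=X_j\otimes(I+Y_0)+I_n\otimes Y_j .
\]
As $Y'$ does not depend on $Z$, it follows that $\cD_{\wh A}=\cD_{\wh B}$.

Let $t\to1$. Then $\wh D$ stays bounded, while $\|R_C\|\to\infty$ and hence $\|\wh C_0\|\to\infty$ by \eqref{eq:R}. In view of \eqref{eq:size}, we can fix $t$ with $\rho(\wh C,\wh C)>\rho(\wh D,\wh D)$. Lemma \ref{lem:largest} now supplies a nonzero intertwiner $W$ from $\wh C$ to $\wh B$.

It remains to remove the hats. By \eqref{eq:R}, $WR_C^2=R_B^2W$. Applying a polynomial that agrees with $x^{-\frac12}$ on the spectra of $R_C^2$ and $R_B^2$ gives $WR_C^{-1}=R_B^{-1}W$. Since $Z_j\otimes I_n=R_Z^{-1}\wh Z_jR_Z^{-1}$, the matrix $W$ is an intertwiner from $C\otimes I_n$ to $B\otimes I_n$. Write $W=\sum_{p,q}W_{pq}\otimes E_{pq}$, where the $E_{pq}$ are the matrix units. Each $W_{pq}$ is an intertwiner from $C$ to $B$. One of them is nonzero, and by Schur's lemma it is a multiple of an isometry.\qed

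\begin{remark}
The usual statement of the Gleichstellensatz follows, although it is not needed below. In a decomposition of $A$ into irreducibles, minimality makes the summands pairwise inequivalent. By Schur's lemma their isometries have orthogonal ranges, so $A$ itself is unitarily equivalent to a summand of $B$. For the change of origin at a scalar point, compare \cite[Proposition 3.3]{HKMV}.
\end{remark}

\section{Circular Symmetry Gives a Superdiagonal Form}\label{sec:circ}

As in \cite{EHKM} and \cite{MT}, the blocks in \eqref{eq:super} will be the eigenspaces of a unitary that implements an irrational rotation.

\begin{proof}[Proof of Theorem \ref{thm:main}~\ref{it:circ}]
Suppose $\cD_A$ is circular. It suffices to bring each irreducible summand $C$ of $A$ to the form \eqref{eq:super}. For $m=0,\dots,d$ we have $\cD_{e^{im}A}=\cD_A$, so Proposition \ref{prop:summand} provides an isometric intertwiner $V_m$ from $C$ to $e^{im}A$. The $d+1$ ranges cannot be pairwise orthogonal in $\C^d$. Hence $U=V_\ell^*V_m\ne0$ for some $\ell\ne m$. With $\omega=e^{i(\ell-m)}$,
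\[
 C_jU=\omega\,UC_j,\qquad C_j^*U=\overline\omega\,UC_j^* .
\]
By Schur's lemma we may rescale $U$ to be unitary.

Fix an eigenvalue $\lambda$ of $U$ and let $H_p=\ker(U-\lambda\omega^pI)$ for $p\in\mathbb Z$. Then
\[
 C_jH_p\subseteq H_{p-1},\qquad C_j^*H_p\subseteq H_{p+1}.
\]
Since $\omega$ is not a root of unity, the $H_p$ are pairwise orthogonal, and only finitely many are nonzero. After shifting the index, $H_0,\dots,H_k$ are nonzero and $H_{-1}=H_{k+1}=\{0\}$. The sum $H_0\oplus\dots\oplus H_k$ reduces $C$, so it is the whole space, and $C$ is block superdiagonal. If, for some $1\le p\le k$, every $C_j$ vanished on $H_p$, then $H_0\oplus\dots\oplus H_{p-1}$ would reduce $C$, contrary to irreducibility. Thus $C$ has the form \eqref{eq:super}.

Conversely, let $A$ be as in \eqref{eq:super} and let $|z|=1$. The unitary $\Delta=\bigoplus_pz^pI_{H_p}$ satisfies $\Delta^*A_j\Delta=zA_j$, so $L_A(zX)$ is unitarily equivalent to $L_A(X)$. Hence $\cD_A$ is circular. The same follows for direct sums, because an intersection of circular sets is circular.
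\end{proof}

\section{A Free Circular Free Spectrahedron is the Ball of its Own Pencil}\label{sec:free}

Let $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. If $E$ is the tuple in \eqref{eq:ball}, then
\begin{equation}\label{eq:norm}
 L_E(X)=\begin{pmatrix}I&-\Lambda_F(X)\\-\Lambda_F(X)^*&I\end{pmatrix},
 \qquad\text{so}\qquad \cD_E=\{X:\|\Lambda_F(X)\|\le1\}.
\end{equation}
The next lemma requires no minimality. It uses evaluation at $N\otimes X$, a standard device for recovering norms from order, which is applied to spectrahedra in \cite[Section 3]{HKMV}.

\begin{lemma}\label{lem:ball}
If $\cD_A$ is free circular, then $\cD_A=\cD_{N\otimes A}=\{X:\|\Lambda_A(X)\|\le1\}$.
\end{lemma}

\begin{proof}
A tuple $X$ lies in $\cD_A$ if and only if $0\oplus X$ does. Since
\[
 \begin{pmatrix}0&I\\I&0\end{pmatrix}\begin{pmatrix}0&0\\0&X_j\end{pmatrix}
 =\begin{pmatrix}0&X_j\\0&0\end{pmatrix},
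\]
free circularity makes this equivalent to $N\otimes X\in\cD_A$. Exchanging the first two tensor factors carries $L_A(N\otimes X)$ to $L_{N\otimes A}(X)$. This proves the first equality, and the second is \eqref{eq:norm} with $F=A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}~\ref{it:free}]
Suppose $\cD_A$ is free circular and put $B=N\otimes A$. Then $\cD_A=\cD_B$ by Lemma \ref{lem:ball}, and $B_iB_j=0$ for all $i,j$. For each irreducible summand $C$ of $A$, Proposition \ref{prop:summand} gives an isometry $V$ with $VC_iC_j=B_iB_jV=0$. Hence $A_iA_j=0$ for all $i,j$. Let $M$ be the sum of the ranges of the $A_j$. Each $A_j$ maps into $M$ and vanishes on $M$, so $A$ has the form \eqref{eq:ball} relative to $\C^d=M\oplus M^\perp$.

The converse follows from \eqref{eq:norm}, because $\Lambda_F(UX)=(I\otimes U)\Lambda_F(X)$.
\end{proof}

\section{Invariant Polynomials Split into Univariate Blocks}\label{sec:poly}

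The test tuples in the following proof are those of \cite[Section 4]{EHKM}. The argument is shorter because all the required relations are read off from the single identity \eqref{eq:poly}.

We use the standard fact that a free matrix polynomial $f$ vanishing at all matrix tuples is zero. (The entries of $X$ and of $X^*$ are algebraically independent functions, so $f$ still vanishes when $X^*$ is replaced by an unrelated tuple. Now let the $2g$ letters act by left multiplication on the free algebra modulo the words of length greater than $\deg f$.)

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Suppose $p$ is invariant. Let $q=p-I$, and let $q_j$ be the sum of the terms of $q$ that involve only $x_j$ and $x_j^*$. Fix $n$ and consider the tuples $(X_1\otimes E_{11},\dots,X_g\otimes E_{gg})$, where $X\in M_n(\C)^g$ and the $E_{jj}$ are the diagonal $g\times g$ matrix units. A permutation matrix independent of $X$ conjugates the $j$-th entry to $X_j\otimes E_{11}$. As $q$ has no constant term, invariance gives a unitary $W$ such that
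\begin{equation}\label{eq:poly}
 q(X)\otimes E_{11}=\sum_{j=1}^gW^*\big(q_j(X_j)\otimes E_{jj}\big)W
 \qquad\text{for all }X\in M_n(\C)^g.
\end{equation}
Setting $X_i=0$ for $i\ne j$ shows that the $j$-th term on the right equals $q_j(X_j)\otimes E_{11}$. Since $n$ is arbitrary and the $E_{jj}$ are mutually orthogonal projections,
\[
 q=\sum_jq_j,\qquad q_iq_j=q_i^*q_j=q_iq_j^*=q_i^*q_j^*=0\quad(i\ne j).
\]

Let $\cK_j$ consist of the coefficients of $q_j$ and their adjoints. For $i\ne j$, the product of a word in $x_i,x_i^*$ and a word in $x_j,x_j^*$ determines both factors. Comparing coefficients therefore gives $ab=0$ for $a\in\cK_i$ and $b\in\cK_j$. Let $M_j$ be the sum of the ranges of the members of $\cK_j$. The $M_j$ are pairwise orthogonal, and each member of $\cK_j$ maps into $M_j$ and vanishes on $M_j^\perp$. Enlarge $M_1$ so that $\C^d=M_1\oplus\dots\oplus M_g$. Then $p=\bigoplus_j(I+q_j)|_{M_j}$, as required.

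Conversely, if $p=\bigoplus_jp_j$ relative to $\C^d=\bigoplus_jM_j$, then $W=\bigoplus_j(I_{M_j}\otimes U_j)$ exhibits the invariance.
\end{proof}

\end{document}
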